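\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\def\Im{\mathrm{Im}\,}
\def\Re{\mathrm{Re}\,}
\def\om{\omega}
\def\La{\Lambda}
\def\sT{\mathsf{T}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}

\begin{document}

\begin{center}
{\large\bf Fourth derivative gravity on backgrounds with matter\\
and the ghost instability of stars}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\bf Abstract.}
We apply the auxiliary fields form of general fourth-order gravity to static, spherically symmetric backgrounds which are not Ricci-flat. We prove that a regular star of positive mass has infinitely many exponentially growing odd-parity modes in every multipole $\ell\ge2$, provided that one explicit integral of its Ricci tensor is nonzero. This integral measures the focusing of radial light rays. The modes are gravitationally bound states of the massive ghost, which grow by emitting ordinary gravitational waves. The proof needs no weak-field assumption. We also construct fluid stars with an arbitrarily weak field to which it applies. Thus the ghost causes linear instabilities at arbitrarily small curvature.

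\vskip 2mm\noindent Pacs: 04.50.Kd, 04.40.Dg, 04.30.Nk
\end{quotation}

\section{Introduction}

Terms quadratic in the curvature make gravity renormalizable \cite{St77}, but they add a spin-2 particle of mass $m$ with negative kinetic energy \cite{St78}. A basic question is whether this ghost destabilizes classical solutions. It is often expected not to do so when the curvature is far below $m^2$. Arguments in this direction come from cosmological perturbations \cite{SS} and from studies of metastability \cite{Salvio,Gross}.

Most work on localized solutions concerns black holes. The Schwarzschild case was studied by Whitt \cite{Whitt}, and Myung \cite{Myung} noticed that it has the Gregory--Laflamme instability \cite{GL,Coll} when the radius is below a value of order $1/m$. Mauro, Balbinot, Fabbri and Shapiro \cite{MBFS} expanded the action with an auxiliary tensor on an arbitrary background and worked out the Ricci-flat case. They argued that the Gregory--Laflamme mode is not an effect of the ghost, relying on the premise that a heavy ghost gives no instability in a very weak field. The odd-parity sector was treated in \cite{DT,AGP,GRR}, and on the Schwarzschild background it has no growing modes with $\ell\geq 2$ \cite{GRR}.

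The theory also has non-Schwarzschild black holes \cite{LPPS}, some of which have a monopole instability \cite{HZ}. The result closest to ours is due to Lai, Piao and Zhang \cite{LPZ}. They found numerically that these black holes, whose Ricci tensor couples the massless and massive channels, have growing even-parity quasibound states with $\ell=2$. All these unstable black holes have curvature of order $m^2$ or larger. Stars were constructed numerically in \cite{BS}, and we know of no earlier result on their ghost instability.

In the present paper we prove that every regular star of positive mass which focuses radial light rays is unstable, in all multipoles $\ell\ge2$ and for all non-tachyonic couplings (Theorem 1). We then show that this includes stars with an arbitrarily weak field (Theorem 2). Two ideas are borrowed. The first is that a mode of negative energy grows when it radiates positive energy, as is known for rotating stars \cite{CFS} and for solitons \cite{CPV}. The second is the description of highly excited Coulomb levels by a threshold scattering matrix, which is Seaton's quantum defect theory \cite{Seaton}.

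\section{Standard approach and the choice of background}

We use the signature $(-+++)$ and the action
\begin{equation}\label{act}
S=\frac1{16\pi G}\int d^4x\sqrt{-g}\,\Big[R-\frac1{m^2}\big(R_{\mu\nu}R^{\mu\nu}-\gamma R^2\big)\Big]+S_{\rm matter},
\end{equation}
with $m>0$ and $\gamma\ge1/3$. The scalar mode has mass $m_0^2=m^2/(6\gamma-2)$, and $m_0=\infty$ for $\gamma=1/3$. The field equations are
\begin{equation}\label{eom}
\mathcal E_{\mu\nu}\equiv\Big(1-\frac{\Box}{m^2}\Big)G_{\mu\nu}
+\frac{2\gamma-1}{m^2}\,(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)R+Q_{\mu\nu}=8\pi G\,T_{\mu\nu},
\end{equation}
where $Q_{\mu\nu}$ is a traceless sum of products of the Ricci tensor with the curvature. The trace is $\mathcal E^\mu_\mu=(\Box/m_0^2-1)R$.

On a Ricci-flat background the spin-2 perturbations split into a massless and a massive part which evolve independently \cite{Whitt,MBFS}. The relative sign of their energies then has no effect. To see the ghost one needs $R_{\mu\nu}\neq0$.

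By a {\it star} we mean a smooth solution on $\mathbb R^4$ of the form
\begin{equation}\label{met}
ds^2=f(x)(-dt^2+dx^2)+r(x)^2d\Omega^2,\qquad x\ge0,
\end{equation}
with the following two properties.
\begin{itemize}
\item The matter is a perfect fluid at rest, or a set of minimally coupled, spherically symmetric scalar fields.
\item As $x\to\infty$, the functions $f$ and $r$ differ from those of a Schwarzschild metric of mass $M>0$ by $O(e^{-\mu x})$, with all derivatives, for some $\mu>0$.
\end{itemize}
The second property allows for the Yukawa tails. We decrease $\mu$ when needed to absorb powers of $x$. Smoothness at the center means that $f$ is even, $r$ is odd and $r'(0)^2=f(0)$. Primes and dots denote $\partial_x$ and $\partial_t$.

The width $y$ of a thin radial light beam obeys the Jacobi equation
\begin{equation}\label{jac}
(y'/f)'=-\tfrac12\,\cR\,y,\qquad \cR=R^x_x-R^t_t .
\end{equation}
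One solution is $r$. Another is $y_\infty=r\int_x^\infty f r^{-2}dx$, which is positive and tends to $1$ at infinity. We define the {\it focusing power}
\begin{equation}\label{P}
\cP=\frac12\int_0^\infty\cR\,y_\infty\,dx=\frac{y_\infty'(0)}{f(0)} .
\end{equation}
It is positive, for instance, if the null convergence condition $\cR\ge0$ holds and $\cR\not\equiv0$. Let $y_0$ be the solution with $y_0(0)=1$, $y_0'(0)=0$. Since $(y_0y_\infty'-y_\infty y_0')/f$ is constant,
\begin{equation}\label{slope}
y_0'(\infty)=-\cP .
\end{equation}

\section{Using auxiliary fields}

Following \cite{MBFS}, we replace the square bracket in (\ref{act}) by
\begin{equation}\label{aux}
R+\phi^{\mu\nu}R_{\mu\nu}+\frac{m^2}{4}\Big(\phi_{\mu\nu}\phi^{\mu\nu}-\frac{\gamma}{4\gamma-1}\,\phi^2\Big).
\end{equation}
On shell $\phi_{\mu\nu}=-2m^{-2}(R_{\mu\nu}-\gamma Rg_{\mu\nu})$. Axisymmetric odd-parity perturbations have the Kaluza--Klein form
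\[
ds^2=q_{ij}dx^idx^j+Y^2(d\varphi+A_idx^i)^2,\qquad Y=r\sin\theta,\quad x^i=(t,x,\theta),
\]
where $q_{ij}$ and $Y$ keep their background values. Put $F=dA$ and let $D_i$ be the connection of $q_{ij}$. In the frame $e_i=\partial_i-A_i\partial_\varphi$, $e_*=Y^{-1}\partial_\varphi$, the exact changes of the Ricci tensor are
\[
\delta R_{ij}=-\tfrac12Y^2F_{ik}F_j{}^k,\qquad
\delta R_{i*}=\tfrac12Y^{-2}D^j(Y^3F_{ij}),\qquad
\delta R_{**}=\tfrac14Y^2F_{ij}F^{ij}.
\]
We keep the density, the pressure, the covector of the fluid velocity and the scalar fields unperturbed. Then the matter equations and the frame components of $T_{\mu\nu}$ do not depend on $A_i$, and $T_{i*}=0$. The $ij$ and $**$ field equations are even in $A_i$ and hence hold to first order. The remaining ones follow by varying $A_i$ and $\phi_{i*}\equiv Yb_i$ in (\ref{aux}). With $H=db$, the quadratic action is proportional to
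\begin{equation}\label{S2}
\int d^3x\sqrt{-q}\;Y^3\Big[-\frac14(1-\phi_{**})F_{ij}F^{ij}-\frac12\phi^{ij}F_{ik}F_j{}^k+\frac12F_{ij}H^{ij}+\frac{m^2}2b_ib^i\Big].
\end{equation}
The background auxiliary field enters through the three functions
\[
N_1=1+\phi^t_t,\qquad N_2=1+\phi^x_x,\qquad N_3=1+\phi^t_t+\phi^x_x-\phi^\theta_\theta .
\]
Note that $N_1-N_2=2\cR/m^2$, and that $N_3-N_1=O(x^2)$ at the center.

Fix $\ell\ge2$, and let $\Theta(\theta)$ be the derivative of the Legendre polynomial $P_\ell$, evaluated at $\cos\theta$. It obeys $\partial_\theta(\sin^3\theta\,\partial_\theta\Theta)=-\La\sin^3\theta\,\Theta$ with $\La=(\ell-1)(\ell+2)$. We take
\[
A=(A_tdt+A_xdx)\Theta,\qquad b=(b_tdt+b_xdx)\Theta+\beta\,d\Theta .
\]
This is the Regge--Wheeler gauge \cite{RW}, and the equation for $A_\theta$ follows from the others by gauge invariance. Define
\[
B_t=b_t-\dot\beta,\qquad B_x=b_x-\beta',\qquad E=\dot A_x-A_t',\qquad K=\dot B_x-B_t' .
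\]
Integration over $\theta$ gives the Lagrangian
\begin{align}
L={}&\frac{r^4}{2f}\,(N_3E^2-2EK)+\frac{\La r^2}{2}\big(N_1A_t^2-N_2A_x^2-2A_tB_t+2A_xB_x\big)\nonumber\\
&+\frac{m^2r^4}{2}(b_x^2-b_t^2)+\frac{m^2\La fr^2}{2}\,\beta^2 .\label{L}
\end{align}
With $\Pi=r^4(N_3E-K)/f$ and $Z=r^4E/f$, its equations are
\begin{gather}
\Pi'=\La r^2(B_t-N_1A_t),\qquad \dot\Pi=\La r^2(B_x-N_2A_x),\label{e1}\\
Z'=-\La r^2A_t-m^2r^4b_t,\qquad \dot Z=-\La r^2A_x-m^2r^4b_x,\label{e2}\\
(r^4b_x)'-r^4\dot b_t=\La fr^2\beta .\label{e3}
\end{gather}

Let all fields be proportional to $e^{-i\om t}$ with $\om\ne0$, and introduce
\[
U=(u,v,w)=\big(rA_x,\;m^2r^2\beta,\;\dot\Pi/(\La r)\big).
\]
Eqs.~(\ref{e1}) give $rB_x=N_2u+w$ and $\dot B_t=N_1\dot A_t+(rw)'/r^2$. Cross-differentiating (\ref{e2}) and using (\ref{e3}), we get
\begin{equation}\label{At}
r^2\dot A_t=(ru)'+fv .
\end{equation}
The second of Eqs.~(\ref{e2}) reads $\dot E=-f\mathcal Y/r$, where
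\[
\mathcal Y=\La u/r^2+m^2(N_2u+w)+r(v/r^2)' .
\]
Now compare this with $\dot E=-\om^2u/r-\dot A_t'$, substitute in (\ref{e3}), and differentiate the definition of $\Pi$ in time. These three steps give, respectively,
\begin{gather}
\mathcal Du=m^2f(N_2u+w)-\frac{f'}{r}\,v,\label{m1}\\
v''+\Big[\om^2-\frac{\La f+(r^2)''}{r^2}\Big]v=m^2\big[N_1fv+N_1(ru)'-(N_2ru)'-2r'(N_2u+w)\big],\label{m2}\\
\mathcal Dw=(N_1-N_2)\,\om^2u-\frac{N_1'}{r}\big[(ru)'+fv\big]+(N_3-N_1)f\mathcal Y,\label{m3}
\end{gather}
where
\[
\mathcal D=\partial_x^2+\om^2-\frac{\La f+2r'^2-rr''}{r^2}
\]
is the Regge--Wheeler operator. The steps are reversible, so (\ref{m1})--(\ref{m3}) are equivalent to (\ref{e1})--(\ref{e3}). For real $\om$, Eqs.~(\ref{e1})--(\ref{e3}) imply that the flux
\begin{equation}\label{J}
J=\Im\big(-\bar\Pi A_t+\bar ZB_t+m^2r^4\,\bar b_x\beta\big)
\end{equation}
is independent of $x$.

Consider now the Schwarzschild case, $N_i=1$ and $r'=f=1-2GM/r$. Put $Z_B=Z-\Pi=r^4K/f$ and $\Sigma=\La+m^2r^2$. Subtracting (\ref{e1}) from (\ref{e2}) gives
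\[
r^2\Sigma B_t=-Z_B'-m^2r^4\dot\beta,\qquad r^2\Sigma B_x=-\dot Z_B-m^2r^4\beta' .
\]
We insert this into the definition of $Z_B$ and into (\ref{e3}), and use the variables
\[
W=\frac{\Pi}{\sqrt\La\,r},\qquad X=(d_1Z_B,\;id_2\beta),\qquad d_1=\frac1{r\sqrt\Sigma},\qquad d_2=\frac{m\sqrt\La\,r^2}{\sqrt\Sigma}.
\]
The result is
\begin{gather}
\mathcal DW=0,\qquad X''+(\om^2-m^2f)X=\Big[\frac{\La f}{r^2}+\begin{pmatrix}d_1''/d_1&\om\zeta\\ \om\zeta&d_2''/d_2\end{pmatrix}\Big]X,\label{schw}\\
J=\Im(\bar WW')-\Im(X^\dagger X'),\label{Js}
\end{gather}
with $\zeta=2m\sqrt\La f/\Sigma$. Eqs.~(\ref{schw}) agree with those of \cite{GRR}. Here $W$, which is proportional to $w$, is the graviton, and $X$ describes two polarizations of the ghost. The passage between $(U,U')$ and $(W,W',X,X')$ is invertible, with polynomially bounded coefficients.

\section{Scattering of the ghost on a star}

{\bf The center.} By the parity of $f$, $r$ and $N_i$, the system (\ref{m1})--(\ref{m3}) has the form
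\begin{equation}\label{cen}
U''+\Big[\om^2-\frac{\ell(\ell+1)}{x^2}\Big]U=x\,\mathsf L_1U'+(\mathsf L_2+\om^2\mathsf L_3)U
\end{equation}
with smooth even matrices $\mathsf L_i(x)$. For $\tilde U=x^{-\ell-1}U$ the leading part is the radial Laplacian in $2\ell+3$ dimensions. Volterra iteration therefore gives a unique smooth even solution for each $\tilde U(0)\in\mathbb C^3$, and it is entire in $\om$. We call these solutions {\it regular}. They have $J=0$ for real $\om$, since (\ref{J}) vanishes at $x=0$.

By (\ref{At}), a regular solution has $A_x=x^\ell\times$(even) and $A_t=x^{\ell-1}\times$(even). Since $x^{\ell-1}\Theta$ is a polynomial in Cartesian coordinates, the metric perturbation $2Y^2d\varphi\,A$ is smooth on $\mathbb R^4$. It is not pure gauge unless $U=0$. Indeed, $F$ is gauge invariant, and $F=0$ forces $A_t=A_x=0$. Then $u=0$, and (\ref{At}) and (\ref{m1}) give $v=w=0$.

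\vskip 2mm\noindent{\bf Infinity.} Write the Schwarzschild version of (\ref{m1})--(\ref{m3}) as a first-order system. Its matrix tends to a constant one with eigenvalues $\pm i\om$ and $\pm i\sqrt{\om^2-m^2}$, which are imaginary for $\om\ge m$. So in a connected complex neighborhood $\mathcal O$ of $[m,\infty)$ its propagator is $O(e^{\mu|x-\tilde x|/4})$, locally uniformly in $\om$.

The coefficients for the star differ from these by $O(e^{-\mu x})$. Volterra iteration from infinity then gives a linear bijection $U\mapsto U^\infty$ onto the Schwarzschild solutions. It is holomorphic in $\om\in\mathcal O$, and
\begin{equation}\label{inf}
|U-U^\infty|+|(U-U^\infty)'|=O(e^{-3\mu x/4}).
\end{equation}
For real $\om$ it preserves $J$. From now on $W$ and $X$ refer to $U^\infty$.

For $\om$ near $m$ we write $W=a_+W_++a_-W_-$, where $W_\pm\sim\om^{-1/2}e^{\pm i\om x}$ are the usual solutions at the irregular singular point $r=\infty$. They are holomorphic in $\om$. The ghost equation can be written as
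\begin{equation}\label{coul}
X''+PX=\mathcal WX,\qquad P=\frac{2\alpha}{x}-\varkappa^2,\qquad\alpha=GMm^2,\qquad\varkappa^2=m^2-\om^2 .
\end{equation}
The function $r(x)=x+O(\ln|x|)$ is analytic for $|x|\ge x_0$, $|\arg x|\le2\pi$, if $x_0$ is large. So is $\mathcal W$, and $\mathcal W=O(|x|^{-7/4})$ there. We also take $x_0$ so large that $\zeta<m$ for real $x\ge x_0$.

If $y_1,y_2$ solve $y''+Py=0$ with unit Wronskian, we obtain solutions of (\ref{coul}) from
\begin{equation}\label{volt}
X(x)=y_1(x)\,c+\int_x^\infty\big[y_1(x)y_2(\tilde x)-y_2(x)y_1(\tilde x)\big]\mathcal W(\tilde x)X(\tilde x)\,d\tilde x,\qquad c\in\mathbb C^2 .
\end{equation}
At $\om=m$ the $y_i$ are Hankel functions times $\sqrt x$. Then (\ref{volt}) yields $2\times2$ matrix solutions
\begin{equation}\label{thr}
X_\pm=(x/2\alpha)^{1/4}e^{\pm i\eta}\big[\mathbf 1+O(|x|^{-1/4})\big],\qquad\eta=\sqrt{8\alpha x}+\pi/4 .
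\end{equation}
This formula can be differentiated, and for $X_+$ it holds throughout $0\le\arg x\le7\pi/4$.

For any $\om$ near $m$, define $c_\pm\in\mathbb C^2$ by requiring that $X$ and $X_+c_++X_-c_-$ have the same Cauchy data at $x_0$. Then
\begin{equation}\label{cflux}
\Im(X^\dagger X')(x_0)=|c_+|^2-|c_-|^2 .
\end{equation}
By (\ref{Js}), regular solutions with real $\om$ obey
\[
|a_+|^2+|c_-|^2=|a_-|^2+|c_+|^2 .
\]
Hence $(a_-,c_+)$ are coordinates on the space of regular solutions at $\om=m$, and so also in a disc around $m$. Setting $a_-=0$, we get
\begin{equation}\label{T}
c_-=\sT(\om)c_+,\qquad a_+=\sigma(\om)c_+,\qquad \sT^\dagger\sT+\sigma^\dagger\sigma=\mathbf 1\quad\mbox{for real }\om .
\end{equation}
The $2\times2$ matrix $\sT$ and the row $\sigma$ are holomorphic in the disc. Eq.~(\ref{T}) says that whenever a graviton is emitted, the outgoing ghost wave $c_+$ is stronger than the incoming one.

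\vskip 2mm\noindent{\bf The conversion does not vanish.} We now show that
\begin{equation}\label{mix}
\cP\ne0\quad\Longrightarrow\quad\sigma\not\equiv0 .
\end{equation}
If $\sigma\equiv0$, the linear map from regular solutions to the two Cauchy data of $w^\infty$ has rank at most one for $\om$ near $m$. Its minors are holomorphic in $\mathcal O$, so the same is true for all $\om>m$. It suffices to show that the rank is two for large $\om$.

For a real solution put $\hat U=(u,v,w/\om)$ and
\[
\xi=(\xi_u,\xi_v,\xi_w)=e^{-i\tau}\big(\hat U'/\om+i\hat U\big),\qquad\tau=\om x-\ell\pi/2 .
\]
Thus $\hat U=\Im(\xi e^{i\tau})$ and $\xi'=\om^{-1}e^{-i\tau}(\hat U''+\om^2\hat U)$. In terms of $\hat U$, the right side of (\ref{cen}) is $O(\om)\hat U+xO(1)\hat U'$. On bounded intervals of $\om x$ it drops out as $\om\to\infty$. The suitably normalized regular solutions therefore tend to $\om x\,j_\ell(\om x)\,\xi_0$, with arbitrary $\xi_0\in\mathbb R^3$. At $x=\varrho/\om$ this gives $\xi=\xi_0+O(1/\varrho)+o(1)$.

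On $\varrho/\om\le x\le x_1$, Eqs.~(\ref{m1})--(\ref{m3}) become
\[
\xi_u'=m^2f\,e^{-i\tau}\Im(\xi_we^{i\tau}),\qquad
\xi_w'=(N_1-N_2)\,e^{-i\tau}\Im(\xi_ue^{i\tau}),\qquad\xi_v'=O(|\xi|),
\]
up to terms $O\big(\om^{-1}(1+x^{-2})|\xi|\big)$. The coefficient of these terms has integral $O(1/\varrho+1/\om)$. By Gronwall's inequality $\xi$ is bounded, and an integration by parts removes the terms containing $e^{-2i\tau}$. Letting $\om\to\infty$ and then $\varrho\to\infty$, we find that $\xi_u,\xi_w$ converge to the solution of
\[
2i\xi_u'=m^2f\xi_w,\qquad2i\xi_w'=\frac{2\cR}{m^2}\,\xi_u
\]
with initial values given by $\xi_0$. Eliminating $\xi_w$ gives exactly the Jacobi equation (\ref{jac}) for $\xi_u$.

For $\xi_0=(1,0,0)$ we have $\xi_u=y_0$, and $\xi_w(\infty)=-2i\cP/m^2$ by (\ref{slope}). For $\xi_0=(0,0,1)$ we have $\xi_u\propto r$, and $\xi_w(\infty)=\sqrt{f(0)}$. The Wronskian of the third components of these two solutions $\hat U$, divided by $\om$, equals $\Im\big(\xi_w^{(1)}\bar\xi_w^{(2)}\big)$. As $\om\to\infty$ and then $x\to\infty$, it tends to
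\begin{equation}\label{wr}
-2\sqrt{f(0)}\;\cP/m^2\neq0 .
\end{equation}

It remains to interchange the two limits. For $x\geq x_1$ the exact equations give
\[
|\xi_u'|+|\xi_v'|\le C|\xi_w|+C(e^{-\mu x}+\om^{-1})|\xi|,\qquad|\xi_w'|\le C(e^{-\mu x}+\om^{-1})|\xi| .
\]
Use the norm $|\xi_u|+|\xi_v|+C_1|\xi_w|$, and take first $C_1$ and then $x_1$ and $\om$ large. This gives $\xi=O(e^{\mu x/4})$ uniformly in $\om$. By (\ref{m3}), the derivative of the normalized Wronskian is $O(e^{-\mu x}|\xi|^2)=O(e^{-\mu x/2})$, again uniformly. So the limits commute, and the two functions $w^\infty$ are independent for large $\om$. This proves (\ref{mix}).

\section{Growing modes}

Introduce the effective principal quantum number $\nu=\alpha/\varkappa$, so that
\begin{equation}\label{nu}
\om=\sqrt{m^2-\alpha^2/\nu^2}\,.
\end{equation}
Frequencies near $m$ with $\Im\om>0$ correspond to large $|\nu|$ with $0<\arg\nu<\pi/2$. For such frequencies, and also near real $\om<m$, the exponentially decaying solutions of (\ref{coul}) form a two-dimensional space depending holomorphically on $\om$. By (\ref{schw}) and (\ref{cflux}), they satisfy
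\[
|c_+|^2-|c_-|^2=2\,\Im\om\int_{x_0}^\infty\big[\Re\om\,|X|^2-\zeta\,\Re(\bar X_1X_2)\big]dx ,
\]
and the integrand is non-negative. Hence this space is a graph, $c_-=\Gamma(\nu)c_+$. The matrix $\Gamma$ is holomorphic, has $\|\Gamma\|\le1$ for $\Im\om>0$, and is unitary for real $\nu$.

Suppose that $\Im\om>0$ and
\begin{equation}\label{det}
\mathcal F(\nu)\equiv\det(\Gamma-\sT)=0 .
\end{equation}
Then there is a nonzero regular solution with $a_-=0$ and decaying $X$. Its graviton part $a_+W_+$ decays too. By (\ref{inf}), it is a growing mode which decays exponentially in space. To solve (\ref{det}) we need two properties of $\Gamma$.

\vskip 2mm\noindent{\bf First property.} For integer $n\to\infty$,
\begin{equation}\label{lim}
\Gamma(n+z)\to e^{2\pi iz}\,\mathbf 1\qquad\mbox{locally uniformly in }z\in\mathbb C .
\end{equation}

Take $z$ real first. The function $P$ has one simple zero, $x_t=2\alpha/\varkappa^2$. We use the standard uniform Airy approximation (\cite{Olver}, Ch.~11, Sec.~3). Its error-control function has variation $O(x^{-1/2})$ on $[x,\infty)$ for $x\le x_t/2$, uniformly in $\nu$. It provides solutions with unit Wronskian such that
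\[
|y_{1,2}|\le C|P|^{-1/4}e^{\mp I},\qquad I=\int_{x_0}^x\sqrt{\max(-P,0)}\,dx ,
\]
for all $x\ge x_0$, and
\[
y_1=P^{-1/4}\Big[\cos\Big(\int_x^{x_t}\!\sqrt P\,dx-\frac\pi4\Big)+O(x^{-1/2})\Big]\qquad\mbox{for }x\le x_t/2 ,
\]
together with the differentiated formula.

For $x\le x_t/2$ we have $\int_x^\infty|P|^{-1/2}\|\mathcal W\|\,dx=O(x^{-1/4})$, uniformly in $\nu$. So (\ref{volt}) can be iterated in the norm $\sup|P|^{1/4}e^I|X|$. The decaying solutions obey the same formula as $y_1c$, with error $O(x^{-1/4})$.

Since $\int_0^{x_t}\sqrt P\,dx=\pi\nu$, the phase of the cosine is $\pi\nu-\eta+o(1)$ at fixed $x$. The Cauchy data of $(-1)^nX$ at $x_0$ are bounded, and any of their limit points defines a solution at $\om=m$. By its asymptotics this solution is $\frac12(e^{-i\pi z}X_++e^{i\pi z}X_-)c$. This proves (\ref{lim}) uniformly on bounded real intervals.

For $\Im z\ge0$ the difference $\Gamma(n+z)-e^{2\pi iz}$ is bounded by $2$. The two-constants theorem thus extends the convergence to compact subsets of the closed upper half-plane. The reflection $\Gamma(\bar\nu)=[\Gamma(\nu)^\dagger]^{-1}$ extends it to the lower one.

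\vskip 2mm\noindent{\bf Second property.} The matrix $\Gamma$ continues to a bounded holomorphic function in the sector $\pi/4\le\arg\nu\le7\pi/4$, for large $|\nu|$.

To see this, solve (\ref{coul}) along the ray $\arg x=\arg\nu$, on which $\varkappa x>0$. There $-P=\varkappa^2(1-x_t/x)$ and $\arg(x_t/x)=\arg\nu$. Consequently $|P|\ge\alpha/|x|$ and $|\arg(\sqrt{-P}\,dx)|\le3\pi/8$. The Liouville--Green approximation (\cite{Olver}, Ch.~6, Sec.~11) therefore holds on the whole ray, with relative error $O(|x|^{-1/2})$.

Eq.~(\ref{volt}) then gives a two-dimensional space of solutions which decay along the ray, approximated with uniform relative error $O(|x|^{-1/4})$. This space is the same for all rays with $|\arg(\varkappa x)|<\pi/2$. So it is holomorphic in $\nu$, and for $\arg\nu<\pi/2$ it is the space considered above. As $|\nu|\to\infty$, the same limiting argument shows that it tends to the space of threshold solutions decaying along the ray. These are the $X_+c$. Thus $\Gamma\to0$ uniformly in the sector.

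\vskip 2mm\noindent{\bf Existence of zeros.} Let $\cP\neq0$, and suppose that $\mathcal F$ has no zeros with $0<\arg\nu<\pi/2$ and $|\nu|$ large. Put $\sT_0=\sT(m)$, and let $\mathsf M_n(z)$ be $\Gamma-\sT$ at $\nu=n+z$. By (\ref{lim}), $\mathsf M_n(z)\to e^{2\pi iz}-\sT_0$. We reach a contradiction in each of two cases.

(i) {\it The matrix $\sT_0$ is invertible.} Fix a disc $|z|\le\varrho$ on whose boundary $e^{2\pi iz}-\sT_0$ is invertible, and take $n$ large. By assumption, $\mathsf M_n$ is invertible in the disc for $\Im z>0$.

Let $\Im z=-\delta<0$. Since $\Gamma$ is unitary on the real axis and $(\partial_z\Gamma)\Gamma^{-1}\to2\pi i$, we have $|\Gamma c|\ge e^{\pi\delta}|c|$. Since $d\om/d\nu=O(n^{-3})$, Eq.~(\ref{T}) gives $\|\sT\|\le1+Cn^{-3}\delta$. Hence $\|\mathsf M_n^{-1}\|\le1/\delta$, and all poles of $\mathsf M_n^{-1}$ in the disc are real and simple.

At such a pole, each column $c$ of the residue obeys $\sT c=\Gamma c$. Then $|\sT c|=|c|$, and (\ref{T}) gives $\sigma c=0$. By (\ref{mix}) we can write $\sigma=(\om-m)^j\tilde\sigma$ with $\tilde\sigma(m)\ne0$. It follows that $\tilde\sigma\,\mathsf M_n^{-1}$ has no poles in the disc. It converges uniformly on the boundary, so its limit
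\[
\tilde\sigma(m)\,(e^{2\pi iz}-\sT_0)^{-1}
\]
has no poles in the disc either. As $\varrho$ can be arbitrarily large, the rational function $\tilde\sigma(m)(\lambda-\sT_0)^{-1}$ has no poles at $\lambda\neq0$. It is also regular at $\lambda=0$ and vanishes at infinity. So it is zero, which contradicts $\tilde\sigma(m)\neq0$.

(ii) {\it The matrix $\sT_0$ is singular.} Now $\mathcal F(n+z)\to e^{2\pi iz}(e^{2\pi iz}-\mathrm{tr}\,\sT_0)$. For a suitable constant $C$, the function $\chi=\ln(C/|\mathcal F|)$ is positive and harmonic in the quadrant, for large $|\nu|$. Choose $\delta_0>0$ so that the limit has no zeros on $\Im z=\delta_0$. Then $\chi\le\chi_0$ on the line $\Im\nu=\delta_0$ for large $\Re\nu$, with some constant $\chi_0$. The limit tends to zero as $\Im z\to\infty$. So there is a $\delta_1>\delta_0$ with $\chi(n+i\delta_1)\ge\chi_0+1$ for large $n$.

In the upper half-disc with center $n+i\delta_0$ and radius $n/2$, split $\chi$ into the Poisson integrals over the diameter and over the arc. The first is at most $\chi_0$. The second, $\chi_{\rm arc}$, is positive and vanishes on the diameter. The Poisson kernel of the half-disc gives
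\[
1\le\chi_{\rm arc}(n+i\delta_1)\le\frac{C}{n}\,\chi_{\rm arc}(n+i\delta_0+in/4).
\]
By Harnack's inequality, $\chi\ge c|\nu|$ on the ray $\arg\nu=\pi/4$, with $c>0$. Thus $\mathcal F$ decays exponentially along this ray.

By the second property, $\mathcal F$ is bounded in a sector of opening $3\pi/2$ with this ray on its boundary. Map the sector, with a disc removed, conformally to a half-plane. A bounded holomorphic function there which is not identically zero has a convergent logarithmic integral on the boundary \cite{Koosis}. This means $\int^\infty\chi\,|\nu|^{-5/3}d|\nu|<\infty$ along the ray, which contradicts $\chi\ge c|\nu|$.

We have proved the main result.

\begin{theorem}
Let $m>0$ and $\gamma\ge1/3$. Consider a star, as defined in Sec.~2, with $\cP\ne0$. For every $\ell\ge2$ there is an infinite sequence of frequencies $\om_n\to m$ with $\Im\om_n>0$, at which the linearized equations have an odd-parity solution proportional to $e^{-i\om_nt}$. These solutions are smooth, decay exponentially at spatial infinity, and are not pure gauge.
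\end{theorem}

The frequencies can be located when $0<|\sigma(m)|<1$. By (\ref{T}), $|\det\sT_0|^2=1-|\sigma(m)|^2$, so $\sT_0$ has an eigenvalue $e^{2\pi iz_0}$ with $\Im z_0>0$. Hurwitz's theorem and (\ref{lim}) give zeros of $\mathcal F$ at $\nu=n+z_0+o(1)$. By (\ref{nu}),
\begin{equation}\label{rate}
\om_n=m-\frac{G^2M^2m^3}{2(n+z_0)^2}+o(n^{-3}),\qquad
\Im\om_n=\frac{G^2M^2m^3}{n^3}\,\big[\Im z_0+o(1)\big].
\end{equation}

\section{Stars with a weak field}

We now construct stars to which Theorem 1 applies. In isotropic coordinates $\mathbf s\in\mathbb R^3$, take
\[
ds^2=-e^{2\Phi}dt^2+e^{-2\Psi}d\mathbf s^2,\qquad\rho=\epsilon\,\rho_*(|\mathbf s|/L),\qquad
p=e^{-\Phi}\int_{|\mathbf s|}^\infty\rho\;d(e^\Phi).
\]
The profile $\rho_*$ is a smooth radial function, strictly decreasing in the unit ball and zero outside it. The formula for $p$ solves the hydrostatic equation, so $T_{\mu\nu}$ is conserved.

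Let $\mathcal C^k$ be the space of radial functions whose product with $(1+|\mathbf s|^2)^2$ lies in the H\"older space $C^{k,1/2}(\mathbb R^3)$. We seek $\Phi$ and $\Psi$ as the Newton potentials of $\Delta\Phi,\Delta\Psi\in\mathcal C^2$. Then the potentials are $O(|\mathbf s|^{-1})$, their gradients are $O(|\mathbf s|^{-2})$, and their derivatives of orders two to four are $O(|\mathbf s|^{-3})$. All nonlinear terms in (\ref{eom}) are thus $O(|\mathbf s|^{-4})$.

The $tt$ component and the trace of (\ref{eom}) therefore define a smooth map of $(\epsilon,\Delta\Phi,\Delta\Psi)$ into $\mathcal C^0\times\mathcal C^0$, or into $\mathcal C^0\times\mathcal C^2$ if $\gamma=1/3$. To first order $R=4\Delta\Psi-2\Delta\Phi$, and the two equations read
\[
\Big(1-\frac\Delta{m^2}\Big)2\Delta\Psi-\frac{2\gamma-1}{m^2}\,\Delta R=8\pi G\rho,\qquad
\Big(1-\frac{\Delta}{m_0^2}\Big)R=8\pi G\rho .
\]
This system is triangular. The Yukawa operator $\mathsf Y_m=(1-\Delta/m^2)^{-1}$ is an isomorphism from $\mathcal C^0$ to $\mathcal C^2$, so the linearization is invertible. The implicit function theorem gives an exact solution of the two equations for small $\epsilon$, and it is smooth by elliptic regularity. Up to $O(\epsilon^2)$,
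\begin{equation}\label{lin}
\Delta\Phi=\frac{4\pi G}3\,(4\mathsf Y_m-\mathsf Y_{m_0})\rho,\qquad\Delta\Psi=\frac{4\pi G}3\,(2\mathsf Y_m+\mathsf Y_{m_0})\rho ,
\end{equation}
where $\mathsf Y_\infty=1$. In particular $M=\int\rho\,d^3s+O(\epsilon^2)>0$.

The other field equations follow. The tensor $\mathcal E^\mu_\nu-8\pi GT^\mu_\nu$ is diagonal, conserved and traceless, and its $tt$ component is zero. Conservation then says that its radial component times $r^3\sqrt f$ is constant. The constant vanishes by regularity at the center.

Next we check the fall-off. Outside the matter, either $R=0$ or $\Box R=m_0^2R$. By the maximum principle and interior estimates, $R$ and its derivatives decay exponentially. At large radius, (\ref{eom}) then gives for the Cartesian components
\[
(\Delta-m^2)R_{\mu\nu}=o(1)\big(|\mathrm{Ric}|+|\partial\,\mathrm{Ric}|\big)+O(e^{-\mu|\mathbf s|}) .
\]
Their sum of squares $\mathcal N$ obeys $\Delta\mathcal N\ge m^2\mathcal N-Ce^{-2\mu|\mathbf s|}$. So $R_{\mu\nu}$ and its derivatives decay exponentially too. Integrating the identities
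\[
(r'/f)'=-\tfrac12\cR\,r,\qquad\big[r(1-r'^2/f)\big]'=-r^2r'G^t_t
\]
shows that the metric approaches the Schwarzschild one exponentially. Thus the solution is a star.

Fix $L$ large. Then (\ref{lin}) gives $\Delta\Phi=4\pi G\rho+O(\epsilon/L^2)+O(\epsilon^2)$. For small $\epsilon$, the potential $\Phi$ therefore increases throughout the matter. It follows that $p$ is strictly decreasing there, with $0<p\le C\epsilon\rho$. The fluid is barotropic, with $p$ an increasing function of $\rho$.

Finally, contract the linearized equations (\ref{eom}) twice with $\partial_t+\partial_3$, and denote this component by $++$:
\[
\Big(1-\frac\Delta{m^2}\Big)R_{++}-\frac{2\gamma-1}{m^2}\,\partial_3^2R=8\pi G\rho .
\]
Integration over $s_3$ removes the second term and leaves a two-dimensional Yukawa equation, with Green function $m^2K_0(m|\mathbf s_\perp|)/2\pi$. On the axis $\cR=R_{++}$ to first order, and $y_\infty=1+O(\epsilon)$. Hence
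\begin{equation}\label{Pw}
\cP=\frac14\int_{-\infty}^\infty R_{++}\,ds_3+O(\epsilon^2)=Gm^2\int K_0(m|\mathbf s_\perp|)\,\rho\,d^3s+O(\epsilon^2)>0 .
\end{equation}
Together with Theorem 1, this gives our second result.

\begin{theorem}
For every $m>0$ and $\gamma\ge1/3$ there is a family of compactly supported perfect fluid stars, labeled by $0<\epsilon<\epsilon_0$, with $0\le p\le\rho$. Their metric and curvature differ from the flat ones by $O(\epsilon)$ everywhere. Each of them has infinitely many exponentially growing modes in every multipole $\ell\ge2$.
\end{theorem}

\section{Brief discussion}

The mechanism is simple. The Newtonian field of any positive mass binds the ghost in a hydrogen-like series of levels. At each passage through the star, the Ricci tensor converts a part of the ghost wave into gravitons, which escape with positive energy. The negative energy left behind then grows in magnitude.

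The instability is due to the sign of the ghost. If both terms in (\ref{Js}) had the same sign, the conservation law would give $|c_-|^2=|c_+|^2+|a_+|^2$ in place of (\ref{T}), and these levels could not grow. The growth also requires the mixing, which is absent on the Ricci-flat backgrounds treated in \cite{MBFS}.

The instability can be extremely slow. The following estimate is a formal leading-order matching for $\ell=2$ and $GMm\ll1$. It is not proved, and the theorems do not use it. In flat space, the threshold solution with the lowest centrifugal barrier is $U=(0,r^3,0)$, for which $|X|^2=5r^4/m^4$. Matching it to the Coulomb solution $\sqrt x\,J_3(\sqrt{8\alpha x})$ gives $|c_+|^2=45/(8\pi m^4\alpha^3)$. Inserting it and (\ref{lin}) into the right side of (\ref{m3}) gives an outgoing wave with
\[
|w|=\frac{2GM}{m^2}\,|\mathcal S|,\qquad\mathcal S=-\frac{2m^3}{M}\,\frac{d}{dk}\Big[\frac{\hat\rho(k)}{k^2+m^2}\Big]_{k=m},
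\]
where $\hat\rho$ is the Fourier transform of the density. Since $|a_+|^2=4|w|^2/m$ and $\Im z_0\approx|\sigma|^2/4\pi$, Eq.~(\ref{rate}) gives
\[
\Im\om_n\approx\frac{32}{45}\,\frac{m\,(GMm)^7}{n^3}\,\mathcal S^2 .
\]
The form factor $\mathcal S$ equals one for a point source, and is very small for a smooth body much larger than $1/m$. For a ghost near the Planck mass we therefore expect no astrophysical consequences.

The unstable modes oscillate with frequency close to $m$. They are thus absent from an effective theory with a cutoff below $m$, and they do not conflict with the idea of a threshold in the frequency of the perturbation \cite{SS}. What they exclude, in the full fourth-order theory, is a threshold in the strength of the background field.

\section{Conclusions}

Starting from the action with an auxiliary tensor, we reduced the odd-parity perturbations of a star in fourth-order gravity to the system (\ref{m1})--(\ref{m3}). The main result is Theorem 1: a nonzero focusing power implies infinitely many growing modes in each multipole $\ell\geq2$, for any ghost mass and any compactness. By Theorem 2, Minkowski space is a limit of static solutions which are all linearly unstable because of the ghost.

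We have not treated the exceptional stars with $\cP=0$, and the existence of stars was proved only for weak fields. Rigorous lower bounds on the growth rates and the nonlinear outcome of the instability remain open.

\begin{thebibliography}{99}
\bibitem{St77} K.S. Stelle, Phys. Rev. D {\bf 16} (1977) 953.
\bibitem{St78} K.S. Stelle, Gen. Rel. Grav. {\bf 9} (1978) 353.
\bibitem{SS} F. de O. Salles and I.L. Shapiro, Phys. Rev. D {\bf 89} (2014) 084054.
\bibitem{Salvio} A. Salvio, {\it Metastability in quadratic gravity}, arXiv:1902.09557.
\bibitem{Gross} C. Gross, A. Strumia, D. Teresi and M. Zirilli, {\it Is negative kinetic energy meta-stable?}, arXiv:2007.05541.
\bibitem{Whitt} B. Whitt, Phys. Rev. D {\bf 32} (1985) 379.
\bibitem{Myung} Y.S. Myung, Phys. Rev. D {\bf 88} (2013) 024039.
\bibitem{GL} R. Gregory and R. Laflamme, Phys. Rev. Lett. {\bf 70} (1993) 2837.
\bibitem{Coll} S.C. Collingbourne, {\it The Gregory--Laflamme instability of the Schwarzschild black string exterior}, arXiv:2007.08441.
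\bibitem{MBFS} S. Mauro, R. Balbinot, A. Fabbri and I.L. Shapiro, {\it Fourth derivative gravity in the auxiliary fields representation and application to the black hole stability}, Eur. Phys. J. Plus {\bf 130} (2015) 135.
\bibitem{DT} A. De Felice and S. Tsujikawa, arXiv:2307.06490.
\bibitem{AGP} G. Antoniou, L. Gualtieri and P. Pani, {\it Gravitational quasinormal modes of black holes in quadratic gravity}, arXiv:2412.15037.
\bibitem{GRR} R. Gannouji, Y. Rodr\'{\i}guez Baez and M. Rozas-Rojas, {\it Black-hole perturbations and stability in quadratic gravity}, arXiv:2612.13401.
\bibitem{LPPS} H. L\"u, A. Perkins, C.N. Pope and K.S. Stelle, Phys. Rev. Lett. {\bf 114} (2015) 171601.
\bibitem{HZ} A. Held and J. Zhang, Phys. Rev. D {\bf 107} (2023) 064060.
\bibitem{LPZ} Q. Lai, Y.-S. Piao and J. Zhang, {\it Polar quasinormal modes and quasibound states of black holes in quadratic gravity}, arXiv:2612.10236.
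\bibitem{BS} A. Bonanno and S. Silveravalle, {\it The gravitational field of a star in quadratic gravity}, arXiv:2106.00558.
\bibitem{CFS} S. Chandrasekhar, Phys. Rev. Lett. {\bf 24} (1970) 611; J.L. Friedman and B.F. Schutz, Astrophys. J. {\bf 222} (1978) 281.
\bibitem{CPV} S. Cuccagna, D. Pelinovsky and V. Vougalter, Comm. Pure Appl. Math. {\bf 58} (2005) 1.
\bibitem{Seaton} M.J. Seaton, Rep. Prog. Phys. {\bf 46} (1983) 167.
\bibitem{RW} T. Regge and J.A. Wheeler, Phys. Rev. {\bf 108} (1957) 1063.
\bibitem{Olver} F.W.J. Olver, {\it Asymptotics and Special Functions} (Academic Press, 1974).
\bibitem{Koosis} P. Koosis, {\it The Logarithmic Integral I} (Cambridge University Press, 1988), Ch.~III.
\end{thebibliography}

\end{document}
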